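\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\head}[1]{\par\noindent{\bf #1}. }
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\par\nobreak}
\newcommand{\eop}{\hfill$\square$\par}
\begin{document}

\centerline{\bf AN ELEMENTARY PROOF OF THE CLASSIFICATION OF SIMPLE}
\centerline{\bf HARISH-CHANDRA MODULES OVER VIRASORO ALGEBRAS OF FINITE RANK}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT.} Su proved that every simple Harish-Chandra module over a Virasoro algebra of rank $n$ is a generalized highest weight module or belongs to the intermediate series. We give a short proof that treats all $n\ge1$ together. The case $n=1$, which is Mathieu's theorem and is an input to the earlier proofs, is obtained along the way. The argument rests on the operator $\sum_\mu L_\mu$ and uses no structure theory beyond the Poincar\'e--Birkhoff--Witt theorem and Lie's theorem.

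\noindent{\bf KEYWORDS:} Virasoro algebra of rank $n$, Harish-Chandra module, uniformly bounded module, intermediate series, Lie's theorem.

\sect{\S1. Introduction}

Let $M\subset\C$ be an additive subgroup isomorphic to $\Z^n$, $n\ge1$. Patera and Zassenhaus [9] attached to $M$ the Lie algebra $\Vir[M]$ spanned by the linearly independent elements $L_\mu$ ($\mu\in M$) and $c$, where $c$ is central and
$$[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}-\frac{\mu^3-\mu}{12}\,\delta_{\mu,-\nu}\,c.\eqno(1.1)$$
For $M=\Z$ this is the Virasoro algebra. If $0\ne h\in M$, then the elements
$$L'_\mu=h^{-1}L_{h\mu}+\delta_{\mu,0}\,\frac{h-h^{-1}}{24}\,c\quad(\mu\in h^{-1}M),\qquad c'=hc\eqno(1.2)$$
satisfy the relations of $\Vir[h^{-1}M]$. This rescaling preserves all the notions defined below, so we assume that $1\in M$.

\head{Definition 1.1} Let $V$ be a $\Vir[M]$-module, and put $V_\lambda=\{v\in V\mid L_0v=\lambda v\}$.

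\noindent(1) $V$ is a {\sl Harish-Chandra module} if $V=\bigoplus_{\lambda\in\C}V_\lambda$ and every $V_\lambda$ is finite dimensional. It is {\sl uniformly bounded} if moreover $\sup_\lambda\dim V_\lambda<\infty$.

\noindent(2) An indecomposable Harish-Chandra module is of the {\sl intermediate series} if $\dim V_\lambda\le1$ for all $\lambda$.

\noindent(3) An indecomposable Harish-Chandra module is a {\sl generalized highest weight module} if it is generated by a weight vector $v$ such that, for some $\Z$-basis $b_1,\dots,b_n$ of $M$, we have $L_\mu v=0$ whenever $0\ne\mu\in\Z_{\ge0}b_1+\dots+\Z_{\ge0}b_n$.

These are the definitions of [10], with the intended condition $\mu\ne0$ in (3) written out as in [6]. When $n=1$, the modules in (3) are the highest and the lowest weight modules.

Kac [4] conjectured the case $n=1$ of the theorem below. Martin and Piard [7] settled it for uniformly bounded modules, and Mathieu [8] proved it in full by reduction to positive characteristic. Su [10] deduced the general case by induction on $n$, with eliminations carried out partly by computer. Billig and Futorny [3] later found a conceptual treatment of the uniformly bounded modules, which is the simplest earlier one known to us. It starts from Mathieu's theorem and combines an identity of degree four in the enveloping algebra [2], the construction of a cover with an action of the Laurent polynomials, and the theory of jet modules [1]. None of these ingredients is needed here.

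\head{Theorem 1.2 {\rm(Mathieu for $n=1$, Su for $n\ge2$)}} Let $n\ge1$, and let $V$ be a simple Harish-Chandra module over $\Vir[M]$. If $V$ is uniformly bounded, then it is of the intermediate series. Otherwise it is a generalized highest weight module.

The idea for uniformly bounded $V$ is as follows. Up to a scalar shift, the operator $T=\sum_\mu L_\mu$ commutes with the vector fields vanishing at $t=1$. Comparing the leading terms of two of these commutation relations, we find that $T$ kills the vector fields vanishing there to high order. Then $V/\Ker T$ is a finite dimensional module over a solvable Lie algebra, and the linear form supplied by Lie's theorem is injective on each weight space of $V$.

\head{Remark 1.3} Several ideas are borrowed. The dimension count in Lemma 2.1 follows [10, \S2], and the last step of that lemma for $n=1$ is a known fact (cf.\ [8, Lemma 1.6]). The relation $TY_k=0$ of Lemma 2.2 is a form of the vanishing of the ``differentiators'' of [2, 3], which is derived there from Mathieu's classification. Lie's theorem is applied to vector fields vanishing at a point in [3], and the last step of \S3 is modelled on the usual proof of Casselman's subrepresentation theorem. The centralizer $H$ of \S2 appears, for a localized enveloping algebra, in the work of Liu and Zhao [5]. The new points are the direct proof of Lemma 2.2 and the use of $V/\Ker T$ in place of a cover. The finer classification of the generalized highest weight modules is due to Lu and Zhao [6] and is not considered here.

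\sect{\S2. Uniformly bounded modules}

From now on $V$ is a simple Harish-Chandra module, $b_1,\dots,b_n$ is a $\Z$-basis of $M$, and $U$ is the enveloping algebra of $\Vir[M]$. The element $c$ has an eigenvector in a weight space, so it acts by a scalar, again written $c$. By simplicity,
$$V=\bigoplus_{\mu\in M}V_{a+\mu}\quad\mbox{for some }a\in\C,\mbox{ where we take $a=0$ if $a\in M$.}\eqno(2.1)$$

\head{Lemma 2.1} If $V$ is not uniformly bounded, then it is a generalized highest weight module.

\head{Proof} Infinitely many $\mu=\sum m_ib_i\in M$ satisfy
$$\dim V_{a-\mu}>\dim V_a+\sum_{i=1}^n(\dim V_{a+b_i}+\dim V_{a-b_i}).$$
Choose one with $|m_j|\ge4$ for some $j$, and put $G=\{\mu,\ \mu\pm b_1,\dots,\mu\pm b_n\}$. By the inequality, some nonzero $v\in V_{a-\mu}$ is killed by all $L_\gamma$, $\gamma\in G$. Let $\Gamma$ be the set of sums $2\mu+\gamma_1+\dots+\gamma_k$ with $k\ge0$ and $\gamma_i\in G$. It is closed under addition.

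We claim that $L_\nu v=0$ for $\nu\in\Gamma$. First, $L_{2\mu}$ is a nonzero multiple of $[L_{\mu+b_1},L_{\mu-b_1}]$. Next, the additive function $\ell(\sum k_ib_i)=k_j/m_j$ takes values in $[\frac34,\frac54]$ on $G$, and is at least $2$ on $\Gamma$. So for $\gamma\in G$ and $\nu\in\Gamma$ we have $\nu\ne\pm\gamma$, and $L_{\nu+\gamma}$ is a nonzero multiple of $[L_\gamma,L_\nu]$. The claim follows by induction.

For each $\nu\in M$ we have $k\mu+\nu\in\Gamma$ for all large $k$. Choose a $\Z$-basis $e_1,\dots,e_n$ of $M$ with $\mu=qe_1$, $q\ge1$. Applying the last observation to $\nu,\nu+e_1,\dots,\nu+(q-1)e_1$, we get $ke_1+\nu\in\Gamma$ for all large $k$. If $n\ge2$, then for large $k$ the set $\Gamma$ contains the $\Z$-basis
$$ke_1+e_2,\quad(k+1)e_1+e_2,\quad ke_1+e_i\ \ (3\le i\le n),$$
and the lemma is proved.

Let $n=1$, and rescale so that $e_1=1$. The vectors killed by $L_k$ for all large $k$ form a submodule containing $v$, hence equal to $V$. Put $\lambda=a-\mu$. Since $\dim V_\lambda<\infty$, there is $k_0\ge1$ with $L_kV_\lambda=0$ for all $k\ge k_0$. These $L_k$ span an ideal of $\Vir_+=\sum_{j\ge1}\C L_j$, so they also kill $P=U(\Vir_+)v$. If the weights of $P$ are bounded above in $\lambda+\Z$, a vector of top weight in $P$ is a highest weight vector. Otherwise take $0\ne w\in P\cap V_{\lambda+m}$ with $m\ge k_0$. For $j\ge1$, the element $L_{m+j}$ kills both $w$ and $L_{-m}w\in V_\lambda$. Hence $(2m+j)L_jw=[L_{-m},L_{m+j}]w=0$, and $w$ is a highest weight vector.\eop

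For the rest of the paper we assume that $\dim V_\lambda\le N$ for all $\lambda$. The product $\overline V=\prod_\lambda V_\lambda$ is a $U$-module containing $V$, so $\mathrm{Hom}_\C(V,\overline V)$ is a $U$-bimodule. It contains the operator
$$T=\sum_{\mu\in M}L_\mu:\ V\longrightarrow\overline V.$$
By (1.1), $[L_\gamma,T]=\sum_\mu(\mu-2\gamma)L_\mu-\frac1{12}(\gamma^3-\gamma)c$. Therefore, for a finite sum $g=\sum g_\gamma L_\gamma$ with $\sum g_\gamma=0$,
$$[g,T]=-2\Big(\sum_\gamma\gamma g_\gamma\Big)T-\frac c{12}\sum_\gamma(\gamma^3-\gamma)g_\gamma.\eqno(2.2)$$

The $L_j$ with $j\in\Z_{\ge-1}$ span a subalgebra on which the central term vanishes. We identify it with the polynomial vector fields by $L_j=t^{j+1}\frac d{dt}$, and put
$$Y_k=(t-1)^{k+1}\frac d{dt}=\sum_{i=0}^{k+1}(-1)^{k+1-i}\binom{k+1}iL_{i-1}\qquad(k\ge-1).$$
We write $D=Y_{-1}=L_{-1}$ and $X=Y_0=L_0-L_{-1}$. Then $[Y_j,Y_k]=(k-j)Y_{j+k}$, and in particular
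$$DX=(X+1)D,\qquad XY_k=Y_k(X+k).\eqno(2.3)$$
A finite difference of order $k+1$ kills the polynomials of degree at most $k$. So (2.2) gives the last relation below for $k\ge3$, and the other cases are immediate from (2.2):
$$TX=(X+2)T,\qquad[Y_2,T]=-\frac c2,\qquad Y_kT=TY_k\quad(k=1\mbox{ or }k\ge3).\eqno(2.4)$$

\head{Lemma 2.2} There is an integer $K\ge3$, depending only on $N$, such that $TY_k=0$ for all $k\ge K$. Moreover $c=0$.

The proof uses three auxiliary statements. Let $H$ be the centralizer of $D$ and $L_0$ in $U$, which is also the centralizer of $D$ and $X$. For a coset $I\in\C/\Z$, put $V_I=\bigoplus_{\lambda\in I}V_\lambda$ and $\overline V_I=\prod_{\lambda\in I}V_\lambda$. These spaces are stable under $H$ and under all $Y_k$.

\head{Lemma 2.3} For every coset $I$, the kernel of $D$ on $V_I$ has dimension at most $2N$, and the image of $H$ in $\mathrm{End}\,V_I$ has dimension at most $d=(2N+1)N^2$.

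\head{Proof} For each $\nu\in I$ we have
$$\sum_{k\ge0}\dim(\Ker D\cap D^kV_\nu)=\sum_{k\ge0}(\dim D^kV_\nu-\dim D^{k+1}V_\nu)\le N.\eqno(2.5)$$
If $v\in V_\lambda$ and $Dv=0$, then $[D,L_1]=2L_0$ gives $DL_1^kv=k(2\lambda+k-1)L_1^{k-1}v$. So $v\in D^kV_{\lambda+k}$ as long as $2\lambda+i\ne0$ for $0\le i<k$. Letting $\nu\to+\infty$ in (2.5), we see that the weights with $2\lambda\notin\Z_{\le0}$ contribute at most $N$ to the dimension of the kernel. The other weights occur only if $I$ contains $0$ or $-\frac12$. Call this element $\nu$. Then $0\le\nu-\lambda\le-2\lambda$, so by (2.5) these weights also contribute at most $N$.

Now fix $\nu\in I$. Suppose that $h\in H$ vanishes on $V_\nu$, and on the at most $2N$ spaces $V_\lambda$, $\lambda\in I$, on which $D$ is not injective. Since $Dh=hD$, it vanishes successively on $V_{\nu+1},V_{\nu+2},\dots$. Thus the annihilator of $\bigoplus_{k\ge0}V_{\nu+k}$ has codimension at most $d$ in $H$. As $\nu\to-\infty$, these annihilators decrease to the annihilator of $V_I$, which therefore has codimension at most $d$.\eop

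Call a polynomial in $H[x]$ {\sl normal} of degree $m\ge1$ if it has the form $x^m+\sigma x^{m-1}+(\mbox{lower terms})$ with $\sigma\in\C$. Products of normal polynomials are normal, and so are their translates by complex numbers.

\head{Lemma 2.4} Let $(u,m)$ be $(Y_1^3,6)$ or $(Y_3,4)$. There is a normal polynomial $p$ of degree $m$ such that $uD^3=p(X)$ and $D^3u=p(X+3)$ in $U$.

\head{Proof} We show by induction that $Y_kD^k=p_k(X)$ with $p_k$ normal of degree $k+1$. Take $p_0=x$. For $k\ge1$, choose $q\in H[x]$ without constant term such that $q(x+1)-q(x)=(k+1)p_{k-1}(x)$. Comparing the top two coefficients shows that $q$ is normal of degree $k+1$. We have
$$[D,Y_kD^k]=(k+1)Y_{k-1}D^k=(k+1)p_{k-1}(X)D=[D,q(X)].$$
So $h=Y_kD^k-q(X)$ commutes with $D$. It commutes with $X$ by (2.3). Hence $h\in H$, and we take $p_k=q+h$.

For $u=Y_3$ take $p=p_3$. For $u=Y_1^3$, by (2.3), take $p(x)=p_1(x)p_1(x-1)p_1(x-2)$. In both cases $D^3uD^3=p(X+3)D^3$. We may cancel $D^3$, since $U$ has no zero divisors by the Poincar\'e--Birkhoff--Witt theorem.\eop

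For $Z:V\to\overline V$ and cosets $I,J$, let $Z_{IJ}:V_J\to\overline V_I$ be the corresponding block of $Z$. Taking blocks commutes with left and right multiplication by $H$ and by the $Y_k$. The next lemma is the main step.

\head{Lemma 2.5} For all cosets $I,J$, there is a nonzero $f\in\C[x]$ of degree at most $s=11d^2+6N$ such that $f(X)T_{IJ}=0$.

\head{Proof} Put $S=D^3T$ and $Q=TD^3-D^3T$. By (2.3) and (2.4), $SX=(X+5)S$. Let $u$, $m$ and $p=\sum h_ix^i$ be as in Lemma 2.4. Multiplying $uT=Tu$ by $D^3$ on both sides gives
$$p(X+3)(S+Q)=S\,p(X)=\sum_{i=0}^m(X+5)^iSh_i.\eqno(2.6)$$
The terms $X^mS$ cancel. The coefficient of $X^{m-1}S$ is $3m+h_{m-1}$ on the left and $5m+h_{m-1}$ on the right, and $h_{m-1}$ is a scalar. Writing $HZH$ for the span of all $hZh'$ with $h,h'\in H$, we obtain
$$X^mQ-2mX^{m-1}S\in\sum_{i=0}^{m-1}X^iHQH+\sum_{i=0}^{m-2}X^iHSH.\eqno(2.7)$$
Let $F$ be the right-hand side of (2.7) for $m=6$. The case $m=6$, and the case $m=4$ multiplied on the left by $X^2$, give
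$$X^6Q-12X^5S\in F,\qquad X^6Q-8X^5S\in F.$$
Hence both $X^5S$ and $X^6Q$ lie in $F$. Since $X$ commutes with $H$ and $HFH=F$, it follows that $XF\subset F$.

The space $F$ is a sum of eleven spaces of the form $X^iHZH$. By Lemma 2.3, the $(I,J)$-blocks of its elements form a space of dimension at most $11d^2$. This space contains $S_{IJ}$ and is stable under left multiplication by $X$. So $q(X)S_{IJ}=0$ for some nonzero $q\in\C[x]$ of degree at most $11d^2$, that is,
$$D^3q(X-3)T_{IJ}=0.$$
The kernel of $D^3$ on $\overline V_I$ is stable under $X$, and by Lemma 2.3 its dimension is at most $6N$. Take for $f$ the product of $q(x-3)$ and the characteristic polynomial of $X$ on this kernel.\eop

\head{Proof of Lemma 2.2} Put $K=s^2+3$. Fix $I,J$, and let $f$ be as in Lemma 2.5. For $k\ge3$, consider
$$Z_k=T_{IJ}Y_k=Y_kT_{IJ}.$$
The first expression gives $f(X)Z_k=0$. The second, with (2.3), gives $f(X-k)Z_k=Y_kf(X)T_{IJ}=0$. At most $s^2$ numbers are differences of two roots of $f$. So for some $k$ with $3\le k\le K$, the polynomials $f(x)$ and $f(x-k)$ are coprime, and then $Z_k=0$. Since $[Y_1,Z_k]=(k-1)Z_{k+1}$, we get $Z_k=0$ for all $k\ge K$. As $I,J$ were arbitrary, $TY_k=0$ for $k\ge K$.

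By (2.4) we now have
$$0=[Y_2,TY_K]=-\frac c2Y_K+(K-2)TY_{K+2}=-\frac c2Y_K$$
on $V$. Taking homogeneous components, $cL_0=cL_2=0$ on $V$. Then $0=c[L_2,L_{-2}]=-4cL_0-c^2/2$ shows that $c=0$.\eop

\sect{\S3. Proof of Theorem 1.2}

By Lemma 2.1, it remains to prove that $\dim V_\lambda\le1$ when $V$ is uniformly bounded. If $T=0$, then every $L_\mu$ acts as zero and $\dim V=1$. So assume that $T\ne0$.

Since $c=0$, we regard $V$ as a module over $\Vir[M]/\C c$. Let $\cA$ be the commutative group algebra of $M$, with basis $t^\mu$ and derivation $(t^\mu)'=\mu t^\mu$. Under $L_\mu\mapsto t^\mu$, the Lie algebra $\Vir[M]/\C c$ becomes $\cA$ with the bracket $[f,g]=fg'-f'g$. In this section, products and powers of elements of $\cA$ are taken in the commutative algebra $\cA$.

Let $\fm$ be the maximal ideal of $\cA$ spanned by the $t^\mu-1$. It is a Lie subalgebra. By (2.2), $[g,T]$ is a multiple of $T$ for each $g\in\fm$. So $\Ker T$ is stable under $\fm$, and
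$$R=V/\Ker T$$
is a nonzero module over the Lie algebra $\fm$. Let $\fn\subset\fm$ be the kernel of this representation. It is a Lie ideal of $\fm$, and it consists of the $g\in\fm$ with $Tg=0$.

\head{Lemma 3.1} We have $\fm^r\subset\fn$ for $r=4n(K+1)$, and the Lie algebra $\fm/\fn$ is solvable.

\head{Proof} As $c=0$, the rescaling (1.2) with $h=b_i$ only multiplies $T$ by $h^{-1}$. So Lemma 2.2, applied after this rescaling, shows that
$$f_i=t^{-b_i}(t^{b_i}-1)^{K+1}\in\fn\qquad(1\le i\le n).$$
For any $f\in\fn$ we have
$$[f,ft^\mu]=\mu f^2t^\mu,\qquad[f^2t^\mu,f^2t^\nu]=(\nu-\mu)f^4t^{\mu+\nu}.$$
The first formula gives $f^2t^\mu\in\fn$ for $\mu\ne0$. Every element of $M$ is a sum of two distinct nonzero elements, so the second gives $f^4\cA\subset\fn$. The ideal $\fm$ is generated by the $t^{b_i}-1$, and therefore $\fm^r\subset\sum_if_i^4\cA\subset\fn$.

For $f,g\in\fm$, both $[f,g]$ and $[f,g]'=fg''-f''g$ lie in $\fm$. Hence the second derived algebra of $\fm$ is contained in $\fm^2$. Since $[\fm^j,\fm^j]\subset\fm^{2j-1}$, the derived series eventually lies in $\fm^r$.\eop

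\head{Lemma 3.2} The module $R$ is finite dimensional.

\head{Proof} Let $R_\lambda$ be the image of $V_\lambda$ in $R$. The elements $(1-t^{\pm b_i})^r$ act as zero on $R$, and their constant term $1=t^0$ acts on $V_\lambda$ by $\lambda$. So, for either sign,
$$R_\lambda\subset\sum_{j=1}^rR_{\lambda\pm jb_i}\qquad(\lambda\ne0).\eqno(3.1)$$
Let $\lambda=a+\sum m_ib_i$ with $|m_i|\ge r$ for some $i$. Then $\lambda\ne0$ by our choice of $a$ in (2.1). For a suitable sign, (3.1) replaces $\lambda$ by weights with smaller $\sum|m_i|$. By induction, $R$ is spanned by the finitely many $R_\lambda$ with all $|m_i|<r$.\eop

By Lie's theorem, $\fm$ has a common eigenvector in $R^*$. Pulling it back to $V$, we obtain a nonzero linear form $\varphi$ on $V$ and scalars $\beta(\mu)$ such that $\varphi((L_\mu-L_0)v)=\beta(\mu)\varphi(v)$ for all $v\in V$. Thus
$$\varphi(L_\mu v)=(\lambda+\beta(\mu))\,\varphi(v)\qquad(\mu\in M,\ v\in V_\lambda).\eqno(3.2)$$
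By (3.2), $\bigoplus_\lambda(V_\lambda\cap\Ker\varphi)$ is a $\Vir[M]$-submodule of $V$. It is proper because $\varphi\ne0$, so it is zero. Hence $\varphi$ is injective on every $V_\lambda$, and $\dim V_\lambda\le1$. Theorem 1.2 is proved.\eop

\head{Remark 3.3} Formula (3.2) also identifies $V$. It implies that
$$(\nu-\mu)\beta(\mu+\nu)=\nu\beta(\nu)-\mu\beta(\mu).$$
Taking $\nu=-\mu$ shows that $\beta$ is odd. The relation for the pair $(-1,\nu+1)$ then reads $(\nu+2)\beta(\nu)=(\nu+1)\beta(\nu+1)-\beta(1)$. Together with the relation for $(1,\nu)$, this gives $\beta(\nu)=b\nu$, where $b=\beta(1)$. So the map $v\mapsto\varphi(v)x_\nu$, $v\in V_{a+\nu}$, embeds $V$ in the module $A_{a,b}$ with basis $x_\nu$ ($\nu\in M$) and action $L_\mu x_\nu=(a+\nu+b\mu)x_{\mu+\nu}$, $c=0$.

\sect{References}

\begin{list}{}{\leftmargin 5ex\labelwidth 4ex\itemsep 0pt}
\item[{[1]}] Y. Billig, ``Jet modules,'' {\sl Canad. J. Math.} {\bf 59} (2007), 712--729.
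\item[{[2]}] Y. Billig and V. Futorny, ``Classification of irreducible representations of Lie algebra of vector fields on a torus,'' {\sl J. Reine Angew. Math.} {\bf 720} (2016), 199--216; arXiv:1304.5458.
\item[{[3]}] Y. Billig and V. Futorny, ``Classification of simple cuspidal modules for solenoidal Lie algebras,'' {\sl Israel J. Math.} {\bf 222} (2017), 109--123; arXiv:1306.5478.
\item[{[4]}] V. G. Kac, ``Some problems on infinite-dimensional Lie algebras and their representations,'' in {\sl Lecture Notes in Math.} {\bf 933}, Springer, 1982, 117--126.
\item[{[5]}] G. Liu and Y. Zhao, ``A category equivalence on the Lie algebra of polynomial vector fields,'' arXiv:2312.10871.
\item[{[6]}] R. Lu and K. Zhao, ``Classification of irreducible weight modules over higher rank Virasoro algebras,'' {\sl Adv. Math.} {\bf 206} (2006), 630--656; arXiv:math/0308133.
\item[{[7]}] C. Martin and A. Piard, ``Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac,'' {\sl Comm. Math. Phys.} {\bf 137} (1991), 109--132.
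\item[{[8]}] O. Mathieu, ``Classification of Harish-Chandra modules over the Virasoro Lie algebra,'' {\sl Invent. Math.} {\bf 107} (1992), 225--234.
\item[{[9]}] J. Patera and H. Zassenhaus, ``The higher rank Virasoro algebras,'' {\sl Comm. Math. Phys.} {\bf 136} (1991), 1--14.
\item[{[10]}] Y. Su, ``Classification of simple Harish-Chandra modules over the high rank Virasoro algebras,'' arXiv:math/9906116.
\end{list}

\end{document}
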